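# A short proof of the resonance asymptotics for a high-contrast elastic inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sini described the resonances near the real axis of an elastic inclusion whose moduli and density are of size $1/\tau$, as $\tau\to0$. They showed in particular that every subwavelength resonance has width of exact order $\tau$ or of exact order $\tau^2$. We give a short, self-contained proof of their theorem, with all coefficients and arbitrary multiplicities. It uses no boundary integral operators and no Gohberg–Sigal theory. It also covers Lipschitz inclusions and gives sharper remainders.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. We assume that $\Omega$ and $\Omega^+=\mathbb R^3\setminus\overline\Omega$ are connected, as is implicit in [LS]. Let $\lambda_j,\mu_j,\rho_j>0$ for $j=0,1$, and put
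$$\sigma_j(u)=\lambda_j(\operatorname{div}u)I+\mu_j(\nabla u+\nabla u^T),\qquad L_j=\operatorname{div}\sigma_j .$$
The stress and density $(\sigma_\tau,\rho_\tau)$ equal $(\sigma_0,\rho_0)$ in $\Omega^+$ and $(\sigma_1/\tau,\rho_1/\tau)$ in $\Omega$. The *resonances* are the poles of the meromorphic continuation, from $\operatorname{Im}z>0$, of
$$R_\tau(z)=(-\rho_\tau^{-1}\operatorname{div}\sigma_\tau-z^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}.$$

Let $H=H^1(\Omega;\mathbb C^3)$ and let $H^*$ be its antidual. The pairing $\langle f,v\rangle$ extends $\int_\Omega f\cdot\bar v$. Orthogonality always refers to $L^2(\Omega)$. For $M:H\to H^*$ and finite-dimensional subspaces $Y,Z\subset H$, define the block $M_{YZ}:Z\to Y$ by $\langle M_{YZ}u,v\rangle=\langle Mu,v\rangle$ for $u\in Z$, $v\in Y$. Write $M_Y=M_{YY}$.

Define $A_j:H\to H^*$ by $\langle A_ju,v\rangle=\int_\Omega\sigma_j(u):\nabla\bar v$. By Korn's inequality and compact embedding, $A_1-\rho_1z^2$ is Fredholm of index zero. It is invertible except on the discrete set $\Lambda\subset\mathbb R$ of Neumann eigenfrequencies. Its kernel at $z=0$ is the six-dimensional space $\mathcal R$ of rigid motions $a+b\times x$. For $f\in H^*$, let $S_0f\in\mathcal R^\perp$ be the solution of $\langle A_1S_0f,v\rangle=\langle f,v\rangle$ for all $v\in\mathcal R^\perp$.

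Let $N(z):H\to H^*$ be the exterior Dirichlet-to-Neumann map,
$$\langle N(z)u,v\rangle=\int_{\partial\Omega}\sigma_0(U)\nu\cdot\bar v .$$
Here $\nu$ points out of $\Omega$, and $U$ is the outgoing solution of $(L_0+\rho_0z^2)U=0$ in $\Omega^+$ with the same trace as $u$. Lemma 2 shows that $N$ is holomorphic near $\mathbb R$ and that
$$N(z)=N_0+izN_1+z^2N_2+iz^3N_3+O(z^4),\qquad N_j\text{ Hermitian}.\tag{1}$$

Let $\kappa$ be an eigenvalue of $(N_0)_{\mathcal R}$, with eigenspace $\mathcal R_\kappa$. Put
$$\omega=\pm\sqrt{-\kappa/\rho_1},\qquad D=\ker (N_1)_{\mathcal R_\kappa},\qquad B=\mathcal R_\kappa\ominus D,\qquad C=\omega^2N_2+N_0S_0N_0 .$$
For an eigenvalue $\kappa''$ of $-C_D$, with eigenspace $Y\subset D$, put
$$W=\omega^2(N_3)_Y+\omega^{-2}\,C_{YB}\,(N_1)_B^{-1}\,C_{BY}.$$
Blocks indexed by a zero space are omitted throughout.

**Theorem.**

**(a)** Let $\mathcal I$ be a compact interval and let $\delta>0$ be small enough. For all small $\tau$ and each $z_0\in\Lambda\cap\mathcal I$, the disc $|z-z_0|<\delta$ contains exactly $\dim\ker(A_1-\rho_1z_0^2)$ resonances if $z_0\neq0$, and exactly $12$ if $z_0=0$. They tend to $z_0$ as $\tau\to0$. There are no other resonances in $\mathcal I+i[-\delta,\delta]$.

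**(b)** Let $z_0\in\Lambda\setminus\{0\}$ and $E=\ker(A_1-\rho_1z_0^2)$. Every eigenvalue $\kappa$ of $N(z_0)_E$ satisfies $z_0\operatorname{Im}\kappa>0$. The resonances near $z_0$ are
$$z=z_0-\frac{\kappa}{2\rho_1z_0}\,\tau+O(\tau^{1+1/p}),$$
one for each such $\kappa$, where $p$ is the size of the largest Jordan block of $\kappa$.

**(c)** We have $(N_0)_{\mathcal R}<0$, $(N_1)_B>0$ and $W>0$. For each eigenvalue $\kappa$ of $(N_0)_{\mathcal R}$, taken once, and each sign of $\omega$, there are the following resonances.

- One for each eigenvalue $\kappa'<0$ of $-(N_1)_B$:
$$z=\omega\,\tau^{1/2}+\frac{i\kappa'}{2\rho_1}\,\tau+O(\tau^{3/2}).\tag{2}$$
- For each distinct $\kappa''$, one for each eigenvalue $\kappa'''<0$ of $-W$:
$$z=\omega\,\tau^{1/2}+\frac{\kappa''}{2\rho_1\omega}\,\tau^{3/2}+\frac{i\kappa'''}{2\rho_1}\,\tau^2+O(\tau^{5/2}).\tag{3}$$

These are all the resonances near $0$. In particular, widths of order $\tau^2$ occur exactly for $\kappa$ in the admissible set $\mathcal E=\{\kappa:D\ne\{0\}\}$.

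Here "one for each eigenvalue" counts algebraic multiplicity. Resonances are counted by their order as zeros of $\det F$, with $F$ defined in (9).

### Previous results

With little-$o$ remainders and a $C^{1,1}$ boundary, this is the main result of Li and Sini [LS, Theorems 3.1–3.3]. Section 6 checks that the coefficients are the same. Their subsequent applications to resolvent expansions (Theorems 3.4–3.7) are not treated here.

Earlier subwavelength results are due to Li and Zou [LZ] and to Chen, Gao, Li and Ren [CGLR]. The latter use a Dirichlet-to-Neumann reduction, as Feppon and Ammari [FA] did in acoustics.

Three later papers are close to the subject.

- Gao [G] treats clusters of $C^{2,\alpha}$ inclusions near $z=0$, using layer potentials, an exact Schur reduction and an optical identity. His Theorem 1.1 gives (2) for a simple $\kappa$. It gives the $\tau^2$ law for a simple $\kappa$ under the hypothesis that the second radiation form is positive.
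- Arkoudis and Sini [AS] count zeros of a reduced determinant for Lipschitz thermoelastic inclusions. Their expansions for general shapes go to order $\tau$.
- Ammari, Li, Liu, Shao and Uhlmann [ALLSU] obtain an acoustic analogue of (b) by Lyapunov–Schmidt reduction.

I know of no proof of the whole theorem other than that of [LS].

### What is new

The Schur reduction in Section 4 and the optical identity are standard; compare [G]. The simplification lies in three other steps.

1. **One operator replaces the boundary integral theory.** The free resolvent restricted to $\Omega$ is invertible at every real frequency, including zero. This gives the continuation of $N$ and $R_\tau$, the characterization of resonances and the optical identity. For the Helmholtz equation, operators of this kind are studied in [CCCGHM].
2. **One test field shows that the $\tau^2$ width never vanishes.** A rigid motion is a limit of shear waves of wavenumber $k$ and amplitude $O(1/k)$, and Cauchy–Schwarz does the rest. None of $N_1,N_2,N_3$ has to be computed.
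3. **One rescaling replaces the nested eliminations.** Dividing rows and columns by powers of $\sqrt\tau$ gives (3) at once, and counting to $12$ shows that nothing is missed. Such scaling goes back to Lidskii's work on Jordan blocks; see [MBO].

Sections 2–5 replace Propositions 4.1–4.5, Section 5.1 and Appendices A and B.1 of [LS]. We use no result of the papers above. Besides the Kupradze fundamental solution, basic Sobolev theory [M] and the scalar Rouché theorem, we use two textbook facts.

- *Analytic Fredholm theorem* [RS, Theorem VI.14]. If $K(z)$ is entire, $K(0)$ is invertible and $K(z)-K(0)$ is compact, then $K(z)^{-1}$ is meromorphic on $\mathbb C$.
- *Rellich's lemma* [CK, Chapter 2]. If $k\in\mathbb R\setminus\{0\}$, $(\Delta+k^2)v=0$ in the connected set $\Omega^+$ and $v=O(|x|^{-2})$, then $v=0$ in $\Omega^+$.

## 2. The free resolvent restricted to the inclusion

Let $c_s^2=\mu_0/\rho_0$, $c_p^2=(\lambda_0+2\mu_0)/\rho_0$ and $g_k(x)=e^{ik|x|}/(4\pi|x|)$. The outgoing fundamental solution of $-(L_0+\rho_0z^2)$ is
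$$G_z=\mu_0^{-1}g_{z/c_s}I+(\rho_0z^2)^{-1}\nabla\nabla^T(g_{z/c_s}-g_{z/c_p}).$$
For $\theta\in\mathbb S^2$ put $P_p(\theta)=\theta\theta^T$ and $P_s(\theta)=I-\theta\theta^T$.

By restricting test functions to $\Omega$, we regard $f\in H^*$ as a distribution on $\mathbb R^3$ supported in $\overline\Omega$. Since functions in $H$ extend boundedly to $H^1(\mathbb R^3)$, the norms of $f$ in $H^*$ and $H^{-1}(\mathbb R^3)$ are equivalent. Write $\hat f(\xi)=\int fe^{-i\xi\cdot x}$, and define
$$V(z):H^*\to H,\qquad V(z)f=(G_z*f)|_\Omega .$$
For real $t$ put
$$Q_t(f)=\sum_{\alpha\in\{p,s\}}\frac1{16\pi^2\rho_0c_\alpha^3}\int_{\mathbb S^2}\big|P_\alpha(\theta)\hat f(t\theta/c_\alpha)\big|^2\,d\theta .$$

**Lemma 1.** The family $V$ is entire, $V(0)$ is coercive, and $V(z)-V(0)$ is compact. For real $t$ we have $V(t)^*=V(-t)$ and
$$-\operatorname{Im}\langle f,V(t)f\rangle=t\,Q_t(f).\tag{4}$$
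If $t\neq0$ and $Q_t(f)=0$, then $G_t*f=0$ in $\Omega^+$.

*Proof.* Expanding the exponentials gives
$$G_z=\sum_{n\ge0}z^n\big(a_n|x|^{n-1}I+b_n\nabla\nabla^T|x|^{n+1}\big),$$
with factorially decaying coefficients. The term $n=0$ is the Kelvin matrix. Its Fourier transform is a positive matrix comparable to $|\xi|^{-2}I$. Hence it maps $H^*$ to $H^1_{\rm loc}$, and
$$\langle f,V(0)f\rangle\ge c\int|\xi|^{-2}|\hat f|^2\,d\xi\ge c'\|f\|_{H^*}^2 .$$
The term $n=1$ is constant, and the later terms have three locally integrable derivatives. So $G_z-G_0$ is entire with values in $W^{3,1}_{\rm loc}$. Thus $V(z)-V(0)$ is an entire family of maps $H^*\to H^2(\Omega)$, and is compact into $H$.

The kernel $G_t$ is even and symmetric, and $\overline{G_t}=G_{-t}$. Therefore $V(t)^*=V(-t)$. From
$$\operatorname{Im}g_k(x)=\frac{\sin k|x|}{4\pi|x|}=\frac{k}{16\pi^2}\int_{\mathbb S^2}e^{ik\theta\cdot x}d\theta$$
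we get
$$\operatorname{Im}G_t(x)=\sum_\alpha\frac{t}{16\pi^2\rho_0c_\alpha^3}\int_{\mathbb S^2}P_\alpha(\theta)\,e^{it\theta\cdot x/c_\alpha}d\theta .$$
This proves (4).

Finally let $t\ne0$, $Q_t(f)=0$ and $U=G_t*f$. Then
$$\operatorname{div}U=(\lambda_0+2\mu_0)^{-1}g_{t/c_p}*\operatorname{div}f,\qquad \operatorname{curl}U=\mu_0^{-1}g_{t/c_s}*\operatorname{curl}f .$$
The far-field patterns of these two fields are multiples of $\theta\cdot\hat f(t\theta/c_p)$ and $\theta\times\hat f(t\theta/c_s)$, which vanish. By Rellich's lemma both fields vanish in $\Omega^+$. Hence $\rho_0t^2U=-L_0U=0$ there. ∎

**Lemma 2.** The operator $V(z)$ is invertible in a neighbourhood of $\mathbb R$. There
$$N(z)=A_0-\rho_0z^2-V(z)^{-1}.\tag{5}$$
Consequently (1) holds, and
$$\operatorname{Im}\langle N(t)u,u\rangle=t\,Q_t(V(t)^{-1}u)\qquad(t\in\mathbb R,\ u\in H).\tag{6}$$

*Proof.* By Lemma 1, $V(0)$ is invertible and $V(t)$ is Fredholm of index zero. Suppose $t\ne0$ and $V(t)f=0$. Then $Q_t(f)=0$ by (4). So $G_t*f\in H^1_{\rm loc}$ vanishes in both $\Omega$ and $\Omega^+$, and $f=0$. This gives invertibility on $\mathbb R$, hence near $\mathbb R$.

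Given $u\in H$, put $f=V(z)^{-1}u$. The field $U=G_z*f$ is outgoing, equals $u$ in $\Omega$, and solves $-(L_0+\rho_0z^2)U=f$. Test this equation with $\varphi\in C_c^\infty(\mathbb R^3)$. The integral over $\Omega$ is $\langle(A_0-\rho_0z^2)u,\varphi\rangle$. The integral over $\Omega^+$ is $-\langle N(z)u,\varphi\rangle$, by the weak definition of the traction. This gives (5), which also continues $N$ holomorphically across $\mathbb R$.

Now $N(t)^*=N(-t)$, which gives (1), and (6) follows from (4). ∎

**Lemma 3.** For $\tau\le\min(\lambda_1/\lambda_0,\mu_1/\mu_0)$, the resolvent $R_\tau$ continues meromorphically to $\mathbb C$. A point $z$ at which $V(z)$ is invertible is a resonance if and only if
$$T(z)=A_1-\rho_1z^2-\tau N(z):H\to H^*$$
is not invertible.

*Proof.* Put $J(z)=\tau^{-1}(A_1-\rho_1z^2)-(A_0-\rho_0z^2)$ and $K=I+VJ$. Let $\operatorname{Im}z>0$, $U=R_\tau(z)h$ and $u=U|_\Omega$. The weak equation for $U$ says that $-(L_0+\rho_0z^2)U=\rho_\tau h-Ju$. Hence
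$$U=G_z*(\rho_\tau h-Ju),\qquad Ku=(G_z*\rho_\tau h)|_\Omega .\tag{7}$$
Since $J(0)\ge0$ and $V(0)^{-1}$ is coercive, $K(0)=V(0)\big(V(0)^{-1}+J(0)\big)$ is invertible. Also $K(z)-K(0)$ is entire and compact. So $K^{-1}$ is meromorphic, and (7) continues $R_\tau$.

Where $V$ is invertible, (5) gives $K=\tau^{-1}VT$. So $R_\tau$ is holomorphic wherever $T$ is also invertible. Conversely, for $h\in L^2(\Omega)$, (7) gives $(R_\tau h)|_\Omega=\rho_1T^{-1}h$. Since $L^2(\Omega)$ is dense in $H^*$, every pole of $T^{-1}$ is a pole of $R_\tau$. ∎

## 3. The signs

**Lemma 4.**

1. If $z_0\in\Lambda\setminus\{0\}$ and $0\ne u\in\ker(A_1-\rho_1z_0^2)$, then $z_0\operatorname{Im}\langle N(z_0)u,u\rangle>0$.
2. We have $(N_0)_{\mathcal R}<0$, and $N_1\ge0$ on $H$.
3. If $0\ne r\in\mathcal R$ and $\langle N_1r,r\rangle=0$, then $N_1r=0$ and $\langle N_3r,r\rangle>0$.

*Proof.* 1. Suppose not, and put $f=V(z_0)^{-1}u$. By (6), $Q_{z_0}(f)=0$. By Lemma 1, $G_{z_0}*f$ is the extension of $u$ by zero, so this extension lies in $H^1(\mathbb R^3)$. Since $(A_1-\rho_1z_0^2)u=0$, the extension solves $(L_1+\rho_1z_0^2)u=0$ in all of $\mathbb R^3$. Its Fourier transform is then an $L^2$ function supported on two spheres. Hence $u=0$, a contradiction.

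2. For $0\neq r\in\mathcal R$ we have $A_0r=0$, so $\langle N_0r,r\rangle=-\langle V(0)^{-1}r,r\rangle<0$. Dividing (6) by $t$ and letting $t\to0$ gives $N_1\ge0$.

3. Cauchy–Schwarz for the nonnegative form $N_1$ gives $N_1r=0$. Write $r=a+b\times x$. For small $t>0$ put $k=t/c_s$, and consider the superposition of shear waves
$$h_k(x)=\frac1{4\pi}\int_{\mathbb S^2}q_k(\theta)\,e^{ik\theta\cdot x}d\theta,\qquad q_k(\theta)=\frac32P_s(\theta)a+\frac3{ik}\,b\times\theta .$$
The spherical means of $\theta$ and $\theta\theta^T$ are $0$ and $I/3$. Expanding the exponential therefore gives $h_k=r+O(k)$ in $H$.

Put $f_t=V(t)^{-1}r$. Since $\theta\cdot q_k=0$ and $q_k=O(1/t)$, Cauchy–Schwarz gives
$$|\langle f_t,h_k\rangle|^2=\Big|\frac1{4\pi}\int_{\mathbb S^2}P_s(\theta)\hat f_t(k\theta)\cdot\overline{q_k(\theta)}\,d\theta\Big|^2\le \frac{\rm const}{t^2}\,Q_t(f_t).$$
As $t\to0$, the left side tends to $\langle V(0)^{-1}r,r\rangle^2>0$. Hence $Q_t(f_t)\ge ct^2$ for some $c>0$. By (1) and (6),
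$$t^3\langle N_3r,r\rangle+O(t^4)=t\,Q_t(f_t)\ge ct^3 .$$
So $\langle N_3r,r\rangle\ge c$. ∎

## 4. Reduction to a matrix, and proof of (a) and (b)

We locate all zeros with the following form of Rouché's theorem.

**Lemma 5.** Let $\Delta$ be a closed disc centred at $w_0$, and let $\Psi(w,\varepsilon)$ be a square matrix, holomorphic near $\Delta\times\{0\}$. Suppose that $\det\Psi(\cdot,0)$ vanishes in $\Delta$ only at $w_0$, to order $m$, and that $\Psi(\cdot,0)^{-1}$ has a pole of order $p$ there. Then for small $\varepsilon>0$, $\det\Psi(\cdot,\varepsilon)$ has exactly $m$ zeros in $\Delta$, and each is $w_0+O(\varepsilon^{1/p})$.

*Proof.* Rouché's theorem gives the count. At a zero $w\ne w_0$,
$$1\le\|\Psi(w,0)^{-1}\|\,\|\Psi(w,\varepsilon)-\Psi(w,0)\|\le{\rm const}\cdot|w-w_0|^{-p}\,\varepsilon .\qquad∎$$

**Proof of (a).** Choose $\delta$ so that $V(z)$ is invertible for $\operatorname{dist}(z,\mathcal I)\le\delta$, and so that each disc $|z-z_0|\le\delta$ with $z_0\in\Lambda\cap\mathcal I$ contains no other point of $\Lambda$. Remove the open discs from $\mathcal I+i[-\delta,\delta]$. On the remaining compact set $A_1-\rho_1z^2$ is invertible, and hence so is $T$ for small $\tau$. By Lemma 3 this set contains no resonances.

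Now fix one disc and let $E=\ker(A_1-\rho_1z_0^2)$. The operator $A_1-\rho_1z^2$ is block diagonal for $H=E\oplus E^\perp$, and its $E^\perp$ block is invertible on the closed disc. So for small $|\tau|$ and $f\in H^*$ there is a unique $Sf\in E^\perp$ with $\langle TSf,v\rangle=\langle f,v\rangle$ for all $v\in E^\perp$. The operator $S=S(z,\tau)$ is holomorphic in both variables.

The off-diagonal blocks of $T$ are those of $-\tau N$. Its Schur complement on $E$ is therefore
$$\rho_1(z_0^2-z^2)-\tau N_E-\tau^2(NSN)_E .\tag{8}$$
By Lemma 3, the resonances in the disc are the zeros of $\det F(\cdot,\tau)$, where
$$F(z,\tau)=\rho_1(z^2-z_0^2)+\tau\big[N(z)+\tau N(z)S(z,\tau)N(z)\big]_E .\tag{9}$$
Since $F(z,0)=\rho_1(z^2-z_0^2)I$, its determinant vanishes at $z_0$ to order $\dim E$ if $z_0\ne0$, and to order $12$ if $z_0=0$. Lemma 5 completes the proof. ∎

**Proof of (b).** By (9),
$$\tau^{-1}F(z_0+\tau w,\tau)=2\rho_1z_0w+N(z_0)_E+O(\tau).$$
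Apply Lemma 5 at $w_0=-\kappa/(2\rho_1z_0)$ for each eigenvalue $\kappa$ of $N(z_0)_E$. This gives $\dim E$ resonances with the stated expansions. By (a) there are no others. Lemma 4(1), applied to an eigenvector, gives $z_0\operatorname{Im}\kappa>0$. ∎

## 5. Proof of (c)

Lemma 4 gives $(N_0)_{\mathcal R}<0$, $(N_1)_B>0$ and $(N_3)_D>0$. Since $C$ is Hermitian, $C_{YB}=C_{BY}^*$, and so $W>0$.

Put $\tau=\varepsilon^2$ and $z=\varepsilon\zeta$. For bounded $\zeta$ we have $T=A_1+O(\varepsilon^2)$, hence $S=S_0+O(\varepsilon^2)$. By (1) and (9), the holomorphic matrix $\Phi=\varepsilon^{-2}F(\varepsilon\zeta,\varepsilon^2)$ satisfies
$$\Phi=\rho_1\zeta^2+\Big[N_0+i\varepsilon\zeta N_1+\varepsilon^2(\zeta^2N_2+N_0S_0N_0)+i\varepsilon^3(\zeta^3N_3+\zeta C')\Big]_{\mathcal R}+O(\varepsilon^4),\tag{10}$$
where $C'=N_1S_0N_0+N_0S_0N_1$. Fix $\kappa$ and $\omega$, and let $Z=\mathcal R\ominus\mathcal R_\kappa$.

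**Width of order $\tau$.** Put $\zeta=\omega+\varepsilon w$. Then
$$\Phi=\big[N_0-\kappa+\varepsilon\omega(2\rho_1w+iN_1)\big]_{\mathcal R}+O(\varepsilon^2).$$
Write $\Phi$ in blocks for $\mathcal R_\kappa\oplus Z$ and divide the first block row by $\varepsilon$. The result is holomorphic in $(w,\varepsilon)$, and at $\varepsilon=0$ it equals
$$\begin{pmatrix}\omega\big(2\rho_1w+i(N_1)_{\mathcal R_\kappa}\big)&*\\0&(N_0)_Z-\kappa\end{pmatrix}.$$
The lower diagonal block is invertible. The inverse of the whole matrix has only simple poles, because $(N_1)_{\mathcal R_\kappa}$ is Hermitian. Apply Lemma 5 at $w_0=i\kappa'/(2\rho_1)$ for each eigenvalue $\kappa'$ of $-(N_1)_B$. This gives $\dim B$ resonances of the form (2).

**Width of order $\tau^2$.** Fix $\kappa''$, with eigenspace $Y$, and let $X=D\ominus Y$. Put
$$\zeta=\omega+\frac{\kappa''}{2\rho_1\omega}\,\varepsilon^2+\varepsilon^3w .$$
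Then (10) becomes
$$\Phi=\Big[(N_0-\kappa)+i\varepsilon\zeta N_1+\varepsilon^2(C+\kappa'')+\varepsilon^3\big(2\rho_1\omega w+i\omega^3N_3+i\omega C'\big)\Big]_{\mathcal R}+O(\varepsilon^4).$$
In the decomposition $\mathcal R=X\oplus Y\oplus B\oplus Z$ we have three facts.

- The only nonzero block of $(N_0)_{\mathcal R}-\kappa$ is the $ZZ$ block, which is invertible.
- By Lemma 4(3), $N_1r=0$ in $H^*$ for $r\in D=X\oplus Y$. Since $N_1$ is Hermitian, its $X$ and $Y$ rows and columns vanish, and $C'_D=0$.
- The only nonzero block of $C_D+\kappa''$ is the $XX$ block, which is invertible.

Therefore
$$\Phi=\begin{pmatrix}
\varepsilon^2(C_X+\kappa'')&O(\varepsilon^3)&O(\varepsilon^2)&O(\varepsilon^2)\\
O(\varepsilon^3)&\varepsilon^3\big(2\rho_1\omega w+i\omega^3(N_3)_Y\big)&\varepsilon^2C_{YB}&O(\varepsilon^2)\\
O(\varepsilon^2)&\varepsilon^2C_{BY}&i\varepsilon\omega(N_1)_B&O(\varepsilon)\\
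O(\varepsilon^2)&O(\varepsilon^2)&O(\varepsilon)&(N_0)_Z-\kappa
\end{pmatrix},$$
where each explicit entry has an error one order higher in $\varepsilon$.

Divide the four block rows by $\varepsilon^2,\varepsilon^2,\varepsilon,1$, and then divide the second block column by $\varepsilon$. The resulting matrix $\Psi(w,\varepsilon)$ is holomorphic, and
$$\Psi(w,0)=\begin{pmatrix}
C_X+\kappa''&*&*&*\\
0&2\rho_1\omega w+i\omega^3(N_3)_Y&C_{YB}&*\\
0&C_{BY}&i\omega(N_1)_B&*\\
0&0&0&(N_0)_Z-\kappa
\end{pmatrix}.$$
This matrix is block triangular, with invertible first and last diagonal blocks. In the central $2\times2$ block, the Schur complement of $i\omega(N_1)_B$ is
$$2\rho_1\omega w+i\omega^3(N_3)_Y+i\omega^{-1}C_{YB}(N_1)_B^{-1}C_{BY}=\omega\,(2\rho_1w+iW).$$
So $\det\Psi(w,0)$ is a nonzero constant times $\det(2\rho_1w+iW)$. Since $W$ is Hermitian, $\Psi(w,0)^{-1}$ has only simple poles. Apply Lemma 5 at $w_0=i\kappa'''/(2\rho_1)$ for each eigenvalue $\kappa'''$ of $-W$. This gives $\dim Y$ resonances of the form (3). Summing over $\kappa''$ gives $\dim D$ of them.

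**There are no others.** For fixed $\varepsilon>0$, our affine substitutions and rescalings preserve the orders of zeros. For small $\tau$, resonances with different coefficients in (2) or (3) are distinct. Counting both signs of $\omega$, we have found
$$2\sum_\kappa(\dim B+\dim D)=2\dim\mathcal R=12$$
resonances near $0$. By (a), these are all of them. ∎

## 6. Agreement with the statement of Li and Sini

This section only translates notation. Take real orthonormal bases of the Neumann eigenspaces. By (1), the effective matrices of [LS] are
$$M^{(1)}(z_0)=N(z_0)_E,\quad M^{(2)}(0)=-(N_1)_{\mathcal R},\quad M^{(4)}(0)=-(N_2)_{\mathcal R},\quad M^{(5)}(0)=(2\rho_1N_1-N_3)_{\mathcal R}.$$

Their corrector for $e\in\mathcal R$ solves $(A_1-P)e_{\mathcal N}=N_0e$, where $P$ is the orthogonal projection onto $\mathcal R$. Thus $e_{\mathcal N}=S_0N_0e-(N_0)_{\mathcal R}e$, and
$$M^{(3)}(0)=M^{(1)}(0)^2-(N_0S_0N_0)_{\mathcal R},\qquad M^{(0)}_{\rm p}(\kappa)=(M^{(1)}(0)-\kappa)^2-C_{\mathcal R}.$$
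The square $(M^{(1)}(0)-\kappa)^2$ vanishes on $\mathcal R_\kappa$. The columns of their $Q_0(\kappa)$ and $Q_\perp(\kappa)$ span $D$ and $B$. Hence
$$M^{(1)}_{\rm p}=-C_D,\qquad M^{(2)}_{\rm p}=-\omega^2(N_3)_D,\qquad M^{(3)}_{\rm p}=-\omega^{-2}C_{DB}(N_1)_B^{-1}C_{BD}.$$
In particular, the $YY$ block of $M^{(2)}_{\rm p}+M^{(3)}_{\rm p}$ is $-W$. Also $2\rho_1\omega=\pm2\sqrt{-\rho_1\kappa}$. So $\mathcal E,\kappa,\kappa',\kappa'',\kappa'''$ are exactly those of [LS], and their case $\kappa'=0$ is (3).

Four points in [LS] must be read as follows.

- The map $\mathcal N$ uses the exterior traction, as it does in their proofs.
- In the definition of $\mathcal E$, "$\neq\emptyset$" means "$\ne\{0\}$".
- The bounded interval in their Theorem 3.1 is taken closed, so that a cluster at an endpoint is included.
- The inequality $\operatorname{Im}\kappa>0$ in their Theorem 3.2 is for $z_0>0$. For $z_0<0$ it is reversed, because $N(-t)=N(t)^*$. In both cases the resonances lie below the real axis, at distance of exact order $\tau$.
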